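\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{booktabs}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\BID}{\textsc{Bid}}
\newcommand{\ADV}{\textsc{Adv}}

\title{Nothing to Remember:\\
A Deterministic Memoryless Algorithm for Buffer Management with Bounded Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a deterministic memoryless scale-invariant algorithm {\BID} for
\emph{buffer management with bounded delay} that is $1.728$-competitive.
The best ratio known for a deterministic memoryless algorithm had been $1.893$
since the work of Englert and Westermann in 2007. The new bound is below
$\sqrt3$, so it also improves the known memoryless bounds on $s$-bounded
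instances for every $s\ge4$.

Vesel\'y, Chrobak, Je\.z and Sgall attained the optimal ratio
$\phi\approx1.618$ with an algorithm that uses memory, and asked whether the
memory is necessary. Our result closes about $60\%$ of the gap behind their
question. It does not decide whether $\phi$ itself is attainable.
\end{abstract}

\section{Introduction}

We study \emph{buffer management with bounded delay}, also known as packet
scheduling with deadlines, a problem due to Hajek~\cite{hajek} and to Kesselman
et al.~\cite{kesselman}. Packets with weights and deadlines arrive over time at
a switch, whose outgoing link carries one packet per step. A packet that is not
transmitted by its deadline is lost. The switch has to choose what to transmit
without knowing future arrivals, and it aims at the largest possible total
weight of transmitted packets, called its \emph{gain}.

Such choices are made at the speed of the link, which favors rules that inspect
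the buffer and keep no other state. Rules of this kind are called
\emph{memoryless}. The optimal ratio for unrestricted deterministic algorithms
is known, but the optimal ratio for memoryless ones is not, and it is the
subject of this paper.

\subsection{Competitive Analysis}

A deterministic online algorithm is \emph{$R$-competitive} if, on every finite
instance, the gain of an optimal offline schedule is at most $R$ times the gain
of the algorithm. We allow no additive constant. Since the algorithm is
deterministic, we may fix the instance and an optimal schedule in advance. We
think of this schedule as executed by an adversary {\ADV}, step by step,
alongside the algorithm.

\subsection{Basic Definitions}

Steps are numbered by integers. A packet $p$ has a release step, a
\emph{deadline} $d_p$, which is the last step in which it may be transmitted,
and a \emph{weight} $w_p>0$. The total weight of a set $Z$ is $w(Z)$, and we
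write $Z+p$ and $Z-p$ for adding and removing one packet. A step begins with
the arrival of new packets, after which one packet may be transmitted. A packet
is \emph{pending} if it has arrived, its deadline has not passed, and the
algorithm has not transmitted it.

An algorithm is \emph{memoryless} if its choice in step $t$ is determined by
the pairs $(w_p,\,d_p-t)$ of the pending packets. In particular, it sees neither
release times nor the current time, and it cannot alter or mark packets. It is
\emph{scale-invariant} if multiplying all weights by the same positive number
does not affect its choices.

\subsection{Previous and Related Work, Restricted Variants}

Always transmitting the heaviest packet is
$2$-competitive~\cite{hajek,kesselman}, and no deterministic algorithm has a
ratio below the golden ratio $\phi\approx1.618$~\cite{hajek,andelman,chinfung}.
The upper bound was lowered to $1.939$ by Chrobak et al.~\cite{chrobak}, to
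$1.854$ by Li et al.~\cite{li-better}, and to $1.828$ by Englert and
Westermann~\cite{ew}. Vesel\'y et al.~\cite{vcjs} then reached $\phi$. All these
algorithms use memory. The last one records the past by changing the weights
and deadlines of pending packets.

Englert and Westermann~\cite{ew} also gave a memoryless $1.893$-competitive
algorithm. To our knowledge it has remained the only deterministic memoryless
algorithm with a proven ratio below $2$ on general instances. Vesel\'y et
al.~\cite[Section~6]{vcjs} name as the main question about memoryless algorithms
whether they can attain $\phi$. Table~\ref{tbl:results} collects the relevant
bounds. The surveys~\cite{goldwasser,vesely} give further background.

\paragraph{Bounded Sequences}
In an \emph{$s$-bounded} instance each packet is available for at most $s$
steps. The lower bound of $\phi$ already holds for $s=2$. Chin et
al.~\cite{chin} analyzed the memoryless rule that transmits the most urgent
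among the sufficiently heavy packets. It has ratio $\phi$ for $s\le3$, ratio
$\sqrt3\approx1.732$ for $s=4$, and ratio $2-2/s+o(1/s)$ in general. B\"ohm et
al.~\cite{bohm} obtained $\phi$ for $s=4$, using memory.

\paragraph{Agreeable and Uniform Sequences}
If packets arrive in the order of their deadlines, a memoryless algorithm
attains $\phi$~\cite{li-agreeable}. If every packet is available for exactly two
steps, memory provably helps. The optimal ratio is then about
$1.377$~\cite{chrobak}, but it is $\sqrt2$ for memoryless scale-invariant
algorithms~\cite{andelman,chin}.

\paragraph{Randomized Algorithms}
With random bits, ratio $e/(e-1)\approx1.582$ can be attained without
memory~\cite{chin}. Our algorithm uses no randomness.

\begin{table}[t]
\centering
\begin{tabular}{lllll}
\toprule
 & & \multicolumn{2}{c}{memoryless} & \\
instances & with memory & previous & this paper & lower bound\\
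\midrule
general & $1.618$~\cite{vcjs} & $1.893$~\cite{ew} & $\mathbf{1.728}$ & $1.618$\\
$4$-bounded & $1.618$~\cite{bohm} & $1.732$~\cite{chin} & $\mathbf{1.728}$ & $1.618$\\
$3$-bounded & $1.618$ & $1.618$~\cite{chin} & & $1.618$\\
\bottomrule
\end{tabular}
\caption{Competitive ratios of deterministic algorithms, with the new bounds in
boldface. The lower bound is from~\cite{hajek,andelman,chinfung} and also
applies to algorithms with memory.}
\label{tbl:results}
\end{table}

\subsection{Our Contribution}

We present a deterministic memoryless scale-invariant algorithm {\BID} and prove
that it is $R$-competitive, where $R\approx1.72713$ is the largest root of
\begin{equation}\label{eq:R}
  4R^3-7R^2-R+2=0 .
\end{equation}

Each pending packet bids for the current step. Its bid is its weight minus a
fixed fraction of what it would contribute if it were kept for later. The
highest bidder is transmitted if its bid exceeds the value of the current step
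by a fixed factor. Otherwise the algorithm follows an optimal schedule of the
pending packets. The bid is a combination of the weight of a packet and the
weight of the packet that would replace it. Scores of this form come from
Englert and Westermann~\cite{ew} and from Vesel\'y et al.~\cite{vcjs}.

What is new is the choice of the constants and, above all, the analysis. An
algorithm without memory cannot tell which of the packets it has transmitted
are still held by the adversary. Our potential function values these packets
partly at their full weight and partly at what they would add to the
algorithm's buffer. A suitable mixture of the two makes a single choice good
enough for every history.

\section{General Upper Bound}

\subsection{Analysis technique}\label{sec:technique}

Fix a step $t$. A set of packets is \emph{feasible from $t$} if it can be
transmitted in steps $t,t+1,\dots$ within the deadlines, release times being
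ignored. Let $n(S,s)$ be the number of packets of $S$ with deadline at most $s$.
Then $S$ is feasible from $t$ if and only if $n(S,s)\le s-t+1$ for all
$s\ge t-1$. It is well known that the feasible sets form a matroid.

For a set $Z$, let $P(Z)$ be the largest weight of a subset feasible from $t$,
and let $P'(Z)$ be the largest weight of a subset feasible from $t+1$. Order the
packets by nonincreasing weight, breaking ties by deadline and ordering
identical packets arbitrarily. The \emph{plan} $Q(Z)$ is the set obtained by
scanning $Z$ in this order and keeping each packet that preserves feasibility
from $t$. Thus $w(Q(Z))=P(Z)$.

\begin{fact}\label{fact:plans}
Let $Z\subseteq W$ be sets of packets.
\begin{enumerate}
\item[(a)] If $q\notin W$, then
$0\le P(W+q)-P(W)\le P(Z+q)-P(Z)\le w_q$. The same holds for $P'$.
\item[(b)] $0\le P(Z)-P'(Z)\le P(W)-P'(W)$.
\item[(c)] If $q\in Z$ and $d_q\ge t$, then $P(Z)\ge w_q+P'(Z-q)$.
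\item[(d)] $Q(W)\cap Z\subseteq Q(Z)$.
\end{enumerate}
\end{fact}

\begin{proof}
Let $\mathrm{rk}$ and $\mathrm{rk}'$ be the rank functions of the matroids of
sets feasible from $t$ and from $t+1$. Let $Z^\lambda$ consist of the packets of
$Z$ heavier than $\lambda$. By the correctness of the greedy algorithm,
$P(Z)=\int_0^\infty\mathrm{rk}(Z^\lambda)\,d\lambda$, and likewise for $P'$.
Hence (a) follows from the submodularity of rank functions.

For (b), call a set \emph{saturated} if, for some $s\ge t$, it has at least
$s-t+1$ packets with deadlines in $[t,s]$. If a set is not saturated, all its
packets with deadline at least $t$ can be transmitted from step $t+1$ on, so its
two ranks are equal. If it is saturated, every subset feasible from $t+1$ omits
a packet with deadline in $[t,s]$, and that packet can be added in step $t$. The
ranks never differ by more than $1$, so $\mathrm{rk}-\mathrm{rk}'$ is the
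indicator of saturation. Supersets of saturated sets are saturated, and
integrating over $\lambda$ gives (b).

For (c), transmit $q$ in step $t$. For (d), the greedy algorithm keeps a packet
exactly when the preceding packets do not span it, and deleting some of the
preceding packets preserves this property.
\end{proof}

We assume that {\ADV} transmits the packets of its optimal set in
earliest-deadline-first order. At any moment, let $X$ be the set of pending
packets, and let $Y$ be the set of released packets that {\ADV} has yet to
transmit. So in each step \emph{{\ADV} transmits a packet with the smallest
deadline in $Y$}, unless $Y$ is empty.

In one case of the proof we modify the adversary's buffer, a device introduced
by Li et al.~\cite{li-agreeable} and also used by Je\.z~\cite{jez}. We replace a
packet of $X\cap Y$, in $Y$ only, by a copy with the same weight and deadline.
The adversary will transmit the copy in place of the original, so neither its
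gain nor its order of deadlines changes. The packets of $Y\setminus X$ are
called \emph{ghosts}. Each is a copy or a packet already transmitted by the
algorithm.

For constants $\kappa,\theta\in(0,1)$ fixed below, the potential is
\begin{equation}\label{eq:potential}
  \Phi=\kappa\,P(X\setminus Y)
       -\theta\,\bigl(P(X\cup Y)-P(X)\bigr)
       -(1-\theta)\,w(Y\setminus X).
\end{equation}
The first term is the value of the packets that only the algorithm holds. It is
modeled on the backup plan of~\cite{vcjs}. The other two terms measure the
algorithm's debt for the ghosts.

\begin{fact}\label{fact:arrival}
The arrival of a packet does not decrease $\Phi$.
\end{fact}

\begin{proof}
The new packet joins $X$ and possibly $Y$. The set $X\setminus Y$ does not
shrink, and the set of ghosts does not change. By Fact~\ref{fact:plans}(a),
$P(X)$ increases at least as much as $P(X\cup Y)$.
\end{proof}

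Suppose that {\ADV} transmits $z$ in step $t$. If it is idle, we let $z$ be a
ghost of weight $0$ and deadline $t$, whose presence does not affect $\Phi$. Let
$\Phi$ be the potential just before the transmissions, and let $\Phi'$ be the
potential just after them, evaluated with $P'$. Packets that expire in step $t$
do not contribute to $P'$, so $\Phi'$ is the potential with which step $t+1$
begins. The adversary's \emph{amortized gain} in the step is
\[
  L=w_z+\Phi-\Phi' .
\]
The potential is $0$ at the beginning and at the end. By
Fact~\ref{fact:arrival}, the gain of {\ADV} is therefore at most the sum of $L$
over all steps. It suffices to show that in each step $L$ is at most $R$ times
the gain of the algorithm.

\subsection{The Algorithm}

With $R$ as in~\eqref{eq:R}, set
\begin{gather*}
  \kappa=R(2-R)\approx0.47128,\qquad
  \gamma=R(R-1)\approx1.25585,\\
  \theta=2-\gamma\approx0.74415 .
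\end{gather*}
These constants satisfy
\begin{equation}\label{eq:identities}
\begin{aligned}
  \gamma+\kappa&=R, &\qquad 1-\kappa&=(R-1)^2,\\
  2+\kappa-\theta&=R, & (\kappa+\theta)(2R-1)&=R^2 .
\end{aligned}
\end{equation}
The first three identities are immediate. The last one is~\eqref{eq:R}, because
$\kappa+\theta=2+3R-2R^2$.

In step $t$, define the \emph{price} $\mu$ of the step and, for each $p\in X$,
its \emph{future value} $u_p$ and its \emph{bid} $\beta_p$:
\[
  \mu=P(X)-P'(X),\qquad u_p=P'(X)-P'(X-p),\qquad \beta_p=w_p-\kappa u_p .
\]
Write $m_p=w_p-u_p$. By Fact~\ref{fact:plans}(a) and (c),
\begin{equation}\label{eq:m}
  0\le m_p\le\mu
  \qquad\text{and}\qquad
  \beta_p=(1-\kappa)w_p+\kappa m_p>0 .
\end{equation}

\begin{algorithm}[H]
\caption{{\BID} (single step)}
\begin{algorithmic}[1]
\If{$X=\emptyset$}
  \State stay idle
\ElsIf{$\max_{p\in X}\beta_p>\gamma\mu$}
  \State \textbf{transmit} a packet with the largest bid \Comment{leap step}
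\Else
  \State $\tau\gets$ the smallest $s\ge t$ with $n(Q(X),s)=s-t+1$
  \State $I\gets\{q\in Q(X): d_q\le\tau\}$
  \State \textbf{transmit} a heaviest packet of $I$ \Comment{ordinary step}
\EndIf
\end{algorithmic}
\end{algorithm}

Ties are broken by deadline. In an ordinary step $\mu>0$, since bids are
positive. Hence $Q(X)$ is not feasible from $t+1$, and $\tau$ exists. As
in~\cite{vcjs}, we call $I$ the \emph{initial segment} of the plan. The
algorithm is memoryless and scale-invariant, and a step takes $|X|+2$ runs of
the greedy algorithm.

We first record the properties of the initial segment. By the choice of $\tau$,
\begin{equation}\label{eq:segment}
  |I|=\tau-t+1
  \qquad\text{and}\qquad
  n(I,s)\le s-t\quad\text{for } t\le s<\tau .
\end{equation}

\begin{fact}\label{fact:segment}
Consider an ordinary step in which {\BID} transmits $p$.
\begin{enumerate}
\item[(a)] If $q\in I\subseteq Z\subseteq X$, then $P(Z)=w_q+P'(Z-q)$.
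In particular, $m_q=\mu$ and $w_q\ge\mu$.
\item[(b)] If $z\in X$ and $d_z\le\tau$, then
$\beta_z\le(1-\kappa)w_p+\kappa\mu$.
\item[(c)] Let $p\in K\subseteq X$ and $q\in I\setminus K$. If $K$ contains all
packets of $I$ with deadline larger than $d_q$, then
$P(K-p+q)\ge P(K)-w_p+w_q$.
\item[(d)] If $q^*$ is a copy of a packet $q\in I$, then
$P'(I-p+q^*)-P'(I-p)\le w_q-\mu$.
\end{enumerate}
\end{fact}

\begin{proof}
(a) By Fact~\ref{fact:plans}(d), $Q(Z)$ contains $I$. As $|I|=\tau-t+1$, it has
no other packets with deadline at most $\tau$. So $n(Q(Z)-q,s)\le s-t$ for all
$s\ge t$: for $s<\tau$ by~\eqref{eq:segment}, and for $s\ge\tau$ because $q$ was
removed. Thus $Q(Z)-q$ is feasible from $t+1$, which together with
Fact~\ref{fact:plans}(c) gives the equality. Taking $Z=X$ yields
$u_q=w_q-\mu$, and $u_q\ge0$.

(b) If $z\in I$, use (a), \eqref{eq:m} and $w_z\le w_p$. Otherwise
$z\notin Q(X)$, so $P(X-z)=P(X)$. Fact~\ref{fact:plans}(b) then gives
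$P'(X-z)\ge P'(X)$, that is, $u_z=0$. Hence $\beta_z=m_z\le\mu$, which suffices
because $\mu\le w_p$.

(c) Let $S=Q(K)$. By Fact~\ref{fact:plans}(d), $S$ contains $p$ and all packets
of $I$ with deadline larger than $d_q$. We show that $S-p+q$ is feasible from
$t$. The exchange increases $n(S,s)$ only for $d_q\le s<d_p$, and then by one.
For such $s$, the set $S$ contains the $|I|-n(I,s)$ packets of $I$ with
deadlines in $(s,\tau]$. Therefore, by~\eqref{eq:segment},
\[
  n(S,s)\le n(S,\tau)-\bigl(|I|-n(I,s)\bigr)\le n(I,s)\le s-t ,
\]
which leaves room for $q$.

(d) By~\eqref{eq:segment}, $I-p$ is feasible from $t+1$. The set $I-p+q^*$ has
$\tau-t+1$ packets with deadlines at most $\tau$. A subset feasible from $t+1$
must omit one of them, and each weighs at least $\mu$ by (a).
\end{proof}

The next lemma bounds the amortized gain for an arbitrary choice of the
algorithm.

\begin{lemma}\label{lem:step}
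Suppose that the algorithm transmits $p$, that {\ADV} transmits $z$, and that no
copy is made. Write $w=w_p$ and $m=m_p$. Then
\begin{align}
 L&\le w+\kappa\mu+\theta(\mu-m)
   &&\text{if $z=p$, or if $p\in Y$ and $z\notin X$,}\label{eq:L1}\\
 L&\le \beta_z+\kappa\mu+w-\theta m
   &&\text{if $p\in Y$ and $z\in X-p$,}\label{eq:L2}\\
 L&\le \beta_z+\kappa(\mu+w)+\theta(\mu-m)
   &&\text{if $p\notin Y$ and $z\in X$,}\label{eq:L3}\\
 L&\le (\kappa+\theta)(\mu+w)-\theta m
   &&\text{if $p\notin Y$ and $z\notin X$.}\label{eq:L4}
\end{align}
\end{lemma}

\begin{proof}
Let $X'=X-p$, $Y'=Y-z$ and $K=X\setminus Y$. Since $P(X)-P'(X')=\mu+w-m$,
definition~\eqref{eq:potential} gives
\begin{equation}\label{eq:split}
  L=\kappa A+\theta\,(\mu+w-m-C)+D ,
\end{equation}
where
\begin{align*}
  A&=P(K)-P'(X'\setminus Y'),\\
  C&=P(X\cup Y)-P'(X'\cup Y'),\\
  D&=w_z+(1-\theta)\bigl(w(Y'\setminus X')-w(Y\setminus X)\bigr).
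\end{align*}
We use two consequences of Fact~\ref{fact:plans}. By part (b),
\[
  P(K)-P'(K)\le\mu\le P(X\cup Y)-P'(X\cup Y).
\]
By part (a), if $z\in X$, then adding $z$ to a subset of $X-z$ increases $P'$ by
at least $u_z$. The bounds $C\ge w$ and $C\ge w_z$ below come from part (c) and
the monotonicity of $P'$.

\begin{description}
\item[Case 1:] $z=p$. Here $X'\setminus Y'=K$ and $X'\cup Y'=(X\cup Y)-p$, and
the ghosts do not change. So $A\le\mu$, $C\ge w$ and $D=w$.

\item[Case 2:] $p\in Y$ and $z\notin X$. Here $X'\setminus Y'=K$ and
$X'\cup Y'=(X\cup Y)-z$. The ghost $z$ leaves and $p$ becomes a ghost. So
$A\le\mu$, $C\ge w_z$ and $D=\theta w_z+(1-\theta)w$.

\item[Case 3:] $p\in Y$ and $z\in X-p$. Here $X'\setminus Y'=K+z$ and
$X'\cup Y'=X\cup Y$, and $p$ becomes a ghost. So $A\le\mu-u_z$, $C\ge\mu$ and
$D=w_z+(1-\theta)w$.

\item[Case 4:] $p\notin Y$ and $z\in X$. Here $X'\setminus Y'=K-p+z$ and
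$X'\cup Y'=(X\cup Y)-p$, and the ghosts do not change. Removing $p$ from $K$
decreases $P'$ by at most $w$. So $A\le\mu+w-u_z$, $C\ge w$ and $D=w_z$.

\item[Case 5:] $p\notin Y$ and $z\notin X$. Here $X'\setminus Y'=K-p$ and
$X'\cup Y'=(X\cup Y)-z-p$, and the ghost $z$ leaves. So $A\le\mu+w$, $C\ge w_z$
and $D=\theta w_z$.
\end{description}
Substituting into~\eqref{eq:split} gives~\eqref{eq:L1} in Cases 1 and 2, and
\eqref{eq:L2}, \eqref{eq:L3} and \eqref{eq:L4} in Cases 3, 4 and 5,
respectively.
\end{proof}

\begin{theorem}\label{thm:main}
{\BID} is $R$-competitive, where $R<1.728$ is the largest root
of~\eqref{eq:R}.
\end{theorem}

\begin{proof}
If $X=\emptyset$, then $z$ is a ghost, and Fact~\ref{fact:plans}(c) gives
\[
  L=w_z-\theta\bigl(P(Y)-P'(Y-z)\bigr)-(1-\theta)w_z\le0 .
\]
Otherwise let $p$ be the packet transmitted by {\BID}. We keep the notation of
Lemma~\ref{lem:step} and its proof, and show that $L\le Rw$.

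\paragraph{Leap steps.}
Here $\mu<\beta_p/\gamma$, and $\beta_z\le\beta_p$ whenever $z\in X$. The bounds
\eqref{eq:L1}--\eqref{eq:L4} are nondecreasing in $\mu$ and $\beta_z$, so they
remain valid when $\mu$ is replaced by $\beta_p/\gamma$ and $\beta_z$ by
$\beta_p$. Scale the weights so that $\beta_p=\gamma$. The replacements are then
$1$ and $\gamma$, and \eqref{eq:m} gives
\[
  0\le m\le1,\qquad w=\frac{\gamma-\kappa m}{1-\kappa}.
\]
The four bounds and $Rw$ are now affine functions of $m$, so it suffices to
compare them at $m=0$ and $m=1$. The corresponding values of $w$ are
\[
  w_0=\frac{R}{R-1}\approx2.37527
  \qquad\text{and}\qquad
  w_1=\frac{\gamma-\kappa}{1-\kappa}\approx1.48391 .
\]
The comparison is as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
bound & expression & $m=0$ & $m=1$\\
\midrule
\eqref{eq:L1} & $w+\kappa+\theta(1-m)$ & $<3.60$ & $<1.96$\\
\eqref{eq:L2} & $R+w-\theta m$ & $=Rw_0$ & $<2.47$\\
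\eqref{eq:L3} & $R+\kappa w+\theta(1-m)$ & $<3.60$ & $<2.43$\\
\eqref{eq:L4} & $(\kappa+\theta)(1+w)-\theta m$ & $=Rw_0$ & $<2.28$\\
\midrule
 & $Rw$ & $>4.10$ & $>2.56$\\
\bottomrule
\end{tabular}
\end{center}
The two equalities are exact. Indeed, $R+w_0=R^2/(R-1)=Rw_0$, and
by~\eqref{eq:identities},
$(\kappa+\theta)(1+w_0)=(\kappa+\theta)(2R-1)/(R-1)=Rw_0$.
Hence $L\le Rw$.

\paragraph{Ordinary steps.}
Here all bids are at most $\gamma\mu$, and $m=\mu\le w$ by
Fact~\ref{fact:segment}(a). Bound~\eqref{eq:L1} is at most $(1+\kappa)w<1.48w$,
and bound~\eqref{eq:L4} is at most $(2\kappa+\theta)w<1.69w$. This disposes of
Cases 1, 2 and 5.

For the other cases, note that if $z\in X$ and $d_z\le\tau$, then
Fact~\ref{fact:segment}(b), the inequality $2\kappa>\theta$ and
\eqref{eq:identities} give
\begin{equation}\label{eq:early}
  \beta_z+\kappa\mu+w-\theta\mu
  \le(2-\kappa)w+(2\kappa-\theta)\mu
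  \le(2+\kappa-\theta)w=Rw .
\end{equation}
In Case 3 we have $p\in Y$, so $d_z\le d_p\le\tau$ by the adversary's order of
transmissions. Thus \eqref{eq:L2} and \eqref{eq:early} yield $L\le Rw$.

There remains Case 4, where $p\notin Y$ and $z\in X$. Bound~\eqref{eq:L3} is too
weak here, and we estimate the terms of~\eqref{eq:split} again.

\begin{description}
\item[Case 4a:] $I\cap(Y-z)=\emptyset$. Then $I\subseteq K+z$, so
Fact~\ref{fact:segment}(a) gives $P'(K+z-p)=P(K+z)-w$. By
Fact~\ref{fact:plans}(b) and (a),
\[
  P(K+z)-P(K)\ge P'(K+z)-P'(K)\ge u_z .
\]
Hence $A\le w-u_z$. As before, $C\ge w$ and $D=w_z$, so
\[
  L\le\beta_z+\kappa w\le\gamma\mu+\kappa w\le Rw .
\]

\item[Case 4b:] $I\cap(Y-z)\ne\emptyset$. Let $q$ be a packet of $I\cap(Y-z)$
with the largest deadline. Then $q\ne p$ and $w_q\le w$. Also
$d_z\le d_q\le\tau$, by the adversary's order of transmissions. After the
transmissions we replace $q$ in $Y$ by a copy $q^*$. Identity~\eqref{eq:split}
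holds with $Y'=Y-z-q+q^*$, for which
\begin{gather*}
  X'\setminus Y'=K-p+q+z,\qquad X'\cup Y'=(X\cup Y)-p+q^*,\\
  D=w_z+(1-\theta)w_q .
\end{gather*}
Every packet of $I\cap Y$ has deadline at most $d_q$, so
Fact~\ref{fact:segment}(c) applies. Combining it with
Fact~\ref{fact:plans}(a) and (b), we get
\begin{align*}
  P'(K-p+q+z)&\ge P'(K-p+q)+u_z\\
             &\ge P(K-p+q)-\mu+u_z\\
             &\ge P(K)-w+w_q-\mu+u_z .
\end{align*}
Thus $A\le\mu+w-w_q-u_z$. Next, $(X\cup Y)-p$ contains $I-p$. By
Facts~\ref{fact:plans}(a) and~\ref{fact:segment}(d), adding $q^*$ to it
increases $P'$ by at most $w_q-\mu$. With Fact~\ref{fact:plans}(c), this gives
$C\ge w-(w_q-\mu)$. Altogether,
\begin{align*}
  L&\le\kappa(\mu+w-w_q-u_z)+\theta(w_q-\mu)+w_z+(1-\theta)w_q\\
   &=\beta_z+\kappa\mu+\kappa w+(1-\kappa)w_q-\theta\mu\\
   &\le\beta_z+\kappa\mu+w-\theta\mu ,
\end{align*}
which is at most $Rw$ by~\eqref{eq:early}.
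\end{description}

So in every step $L$ is at most $R$ times the gain of {\BID}. Summing over the
steps as in Section~\ref{sec:technique} completes the proof.
\end{proof}

\subsection{Rationale behind the constants}

The four constants come from making four inequalities of the proof tight.
Case~4a requires $\gamma+\kappa\le R$, which limits how high a bid may be
refused. With $\gamma=R-\kappa$, bound~\eqref{eq:L2} for a leap with $m=0$
requires $\kappa\ge R(2-R)$.

The other two inequalities constrain $\theta$ from opposite sides.
In~\eqref{eq:early} a new ghost appears at a deadline for which the algorithm
has other packets. A large $\theta$ makes such a ghost cheap, and we need
$\theta\ge2+\kappa-R$. In~\eqref{eq:L4} the algorithm leaps and abandons a
packet that was offsetting a ghost, which it has no way of knowing. A small
$\theta$ limits this loss, and we need $(\kappa+\theta)(2R-1)\le R^2$. The two
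requirements meet at the root of~\eqref{eq:R}.

For comparison, take $\kappa=1/\phi$ and $\gamma=\theta=1$. The bid then becomes
the score of~\cite{vcjs}, up to scaling, and our estimates give $L\le\phi w$ in
all steps with $p\in Y$. The estimates that fail concern steps in which the
algorithm transmits a packet that the adversary does not hold.

\subsection{Implications for Restricted Variants}

Theorem~\ref{thm:main} applies to $s$-bounded instances for every $s$. Since
$R<\sqrt3$, it improves on the memoryless bounds of~\cite{chin,ew} for all
$s\ge4$. For $s\le3$ the bound $\phi$ of~\cite{chin} is already optimal.

The theorem also extends to a link that carries $k$ packets per step, by the
reduction noted in~\cite{vcjs}. Divide each step into $k$ substeps, release each
packet in the first substep of its release step, and let it expire after the
last substep of its deadline. This does not change the optimal gain. The $k$
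packets that {\BID} selects during a step are determined by the weights and
relative deadlines of the packets pending when the step begins. We thus obtain a
deterministic memoryless $R$-competitive algorithm for every $k$.

\section{Conclusion and Open Problems}

The optimal competitive ratio of deterministic memoryless algorithms lies
between $\phi$ and $1.728$. Memory can therefore improve the ratio by less than
$7\%$.

Whether it improves the ratio at all remains open. A better analysis of {\BID}
cannot settle this, as Appendix~\ref{sec:lb} shows that its ratio exceeds
$1.644$. We do not know its exact ratio. A memoryless algorithm with ratio
$\phi$ would need a different rule. A lower bound above $\phi$ would have to use
packets available for at least four steps, and $4$-bounded instances are the
smallest class for which the question is open.

\appendix

\section{Lower Bound for {\BID}}\label{sec:lb}

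The following instance has the same shape as those in the lower bound of
$\phi$~\cite{hajek,andelman,chinfung}.

\begin{theorem}
Let $\rho=R/(R-1)$. The competitive ratio of {\BID} is at least
$1+2/(R-1+\rho)>1.644$, even on $2$-bounded instances.
\end{theorem}

\begin{proof}
Fix an integer $N\ge2$ and $\varepsilon>0$. Packet $a_0$ has weight $1$, and its
release step and deadline are both $0$. For $1\le i\le N$, packet $a_i$ is
released in step $i-1$ and has deadline $i$. Its weight is $\rho^i$ for $i<N$
and $(1+\varepsilon)\rho^N$ for $i=N$. One more packet, of weight $\rho^{N-1}$,
has release step and deadline $N-1$.

In a step $t\le N-2$ the pending packets are $a_t$ and $a_{t+1}$. The price is
$\mu=\rho^t$, and the bids are $\mu$ and $(1-\kappa)\rho\mu=\gamma\mu$. So the
step is ordinary, and {\BID} transmits $a_t$. In step $N-1$ the bid of $a_N$
exceeds $\gamma\mu$, so {\BID} transmits $a_N$ and the other packets expire. Its
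gain is $\sum_{i=0}^{N-2}\rho^i+(1+\varepsilon)\rho^N$.

The adversary transmits $a_1,\dots,a_{N-1}$ on arrival, then the extra packet,
and then $a_N$. Its gain is
$\sum_{i=1}^{N-1}\rho^i+\rho^{N-1}+(1+\varepsilon)\rho^N$. Divide both gains by
$\rho^{N-1}$ and note that $1/(\rho-1)=R-1$. As $N\to\infty$ and
$\varepsilon\to0$, their ratio tends to $(R+1+\rho)/(R-1+\rho)$, as claimed.
\end{proof}

\end{document}
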